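\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\I}{\infty}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\LR}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Small data scattering for the 4D Zakharov system]{A short proof of
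small data scattering for the Zakharov system in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Bejenaru, Guo, Herr and Nakanishi on
global well-posedness and scattering for the four-dimensional Zakharov system
with small data. It uses the endpoint Strichartz estimate for the
Schr\"odinger equation and integration by parts. The system is not transformed
to a normal form, and no Fourier analysis in time is needed. The proof covers
the energy space, as well as the larger range of regularities found by Candy,
Herr and Nakanishi.
\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{sect:intro}

Fix $\al>0$. This paper concerns the Cauchy problem for the Zakharov system
\begin{equation}\label{eq:Zak}
 \begin{cases}
  i\p_tu-\De u=nu,\\
  \al^{-2}\p_t^2n-\De n=-\De|u|^2,
 \end{cases}
\end{equation}
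where $u:\R^{1+4}\to\C$ and $n:\R^{1+4}\to\R$. It was introduced in \cite{Zak}
to describe Langmuir oscillations in a plasma. With $D:=\sqrt{-\De}$ and
$N:=n-i\al^{-1}D^{-1}\p_tn$, it takes the first order form
\begin{equation}\label{eq:Zak1}
 \begin{cases}
  Lu=(\re N)u, & L:=i\p_t-\De,\\
  MN=\al D|u|^2, & M:=i\p_t+\al D.
 \end{cases}
\end{equation}
We take the initial data $(u_0,N_0)$ in $H^s(\R^4)\times H^l(\R^4)$. The energy
space is the case $(s,l)=(1,0)$. The free propagators are
$S(t):=e^{-it\De}$ and $W_\al(t):=e^{i\al tD}$.

The low regularity local theory goes back to \cite{BC,GTV}. Small data
scattering in four dimensions was proved by Bejenaru, Guo, Herr and Nakanishi
\cite{BGHN} with the normal form of \cite{GN}. Kato and Tsugawa \cite{KaTs}
obtained it independently for $l=s-1/2$, in spaces of $U^2$, $V^2$ type. Candy,
Herr and Nakanishi \cite{CHN1} then found the sharp range of $(s,l)$ for
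well-posedness with an analytic flow map, and allowed large wave data. The
results below the ground state in \cite{CHN2,Candy,CN} build on \cite{CHN1}.

Our purpose is to give a simple proof of the following theorem.

\begin{thm}\label{thm:main}
There is $\e_0=\e_0(\al)>0$ with the following property. Let
\begin{equation}\label{range}
 l\ge0,\qquad \max\Big(\frac{l+1}2,\,l-1\Big)\le s\le l+2,\qquad
 (s,l)\ne(2,0),(2,3),
\end{equation}
and let $\cD$ be the set of $(u_0,N_0)\in H^s\times H^l$ with
$\|(u_0,N_0)\|_{H^{1/2}\times L^2}<\e_0$.
\begin{enumerate}
\item For each $(u_0,N_0)\in\cD$, the system \eqref{eq:Zak1} has a solution
$(u,N)\in (C\cap L^\I)(\R;H^s\times H^l)$ with these data, and
$u\in L^2(\R;B^{1/2}_{4,2})\cap L^4(\R^{1+4})$.
\item Let $(u',N')\in C(I;H^{1/2}\times L^2)$ be a solution with the same data
on an interval $I\ni0$. If $u'\in L^4_{\rm loc}(I;L^4)$, and in particular if
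$u'\in L^2_{\rm loc}(I;B^{1/2}_{4,2})$, then $(u',N')=(u,N)$ on $I$.
\item The solution map $\cD\to L^\I(\R;H^s\times H^l)$ is locally Lipschitz.
\item There are $(u^\pm,N^\pm)\in H^s\times H^l$ such that
\[
 \|u(t)-S(t)u^\pm\|_{H^s}+\|N(t)-W_\al(t)N^\pm\|_{H^l}\to0\qquad(t\to\pm\I).
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{BGHN}, where the solution map is shown to be
continuous and, except at $(1,0)$, the exponents are also required to satisfy
$s<4l+1$ and $s\le2l+11/8$. The range \eqref{range} and the better dependence
on the data are due to \cite{CHN1}. The contribution of this paper is the
proof. Large data are not considered.

The proof in \cite{BGHN} estimates the boundary and cubic terms of a normal
form, and inverts the normal form to obtain scattering. It subdivides the time
axis to propagate regularity, uses wave Strichartz estimates when $s\ge l+1$,
and treats the energy space by compactness and the final state problem. The
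proof in \cite{CHN1} uses modulation decompositions, two parameter families of
spaces with fractional time derivative weights, and a product estimate for such
derivatives. We need none of these. The argument has three ingredients.

First, by duality both nonlinear terms reduce to the form
$\iint Nu\bar w\,dx\,dt$. When $w$ has much higher frequency than $u$, we write
$w=\De^{-1}(i\p_tw-Lw)$ and integrate by parts in $t$. H\"older's and
Bernstein's inequalities then gain the ratio of the two frequencies (Lemma
\ref{lem:tri}). This suffices for $l<s<l+1$. For $l\ge s$ the same step is
applied twice.

Second, for $s\ge l+1$ we do not estimate any space-time norm of $u$ at the
level $H^s$. If $u$ and $w$ solve the linear Schr\"odinger equation with
potential $n$, then
\begin{equation}\label{energy}
 \frac d{dt}\LR{(\De+n)u,w}=\LR{(\p_tn)u,w}.
\end{equation}
The right side is the same trilinear form, and only involves space-time norms
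below the level $l+1$. Elliptic regularity recovers $u\in H^s$. The energy space
follows by interpolation, since the equation for $u$ is linear once $n$ is
known.

Third, a commutator estimate and a change to an equivalent norm make the
smallness condition independent of $(s,l)$.

Several of these ideas have earlier sources. The dyadic norms \eqref{def XY} are
the simplest members of the families in \cite{CHN1}. The norm $X_\la$, and a
duality bound like Lemma \ref{lem:dual}, appear in \cite[Section 2]{CHN2}. The
estimates \eqref{T bound} and \eqref{J1} are versions of bilinear estimates
proved in those papers by modulation decompositions. Integrating by parts in
time in a non-resonant interaction is the mechanism behind the normal form
method \cite{Sh,GN}; here it is done inside one scalar integral, dividing only
by $\De$. Trading one time derivative for two space derivatives is Kato's
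device \cite{Kato}, and was applied to \eqref{eq:Zak} by Ozawa and Tsutsumi
\cite{OT}. The identity \eqref{energy} is a dual form of it. Apart from
textbook facts on Sobolev and Besov spaces, the only result we quote is the
Strichartz estimate \eqref{Stz}.

Section \ref{sect:est} contains the multilinear estimates. In Section
\ref{sect:low} we construct the solution in $H^{1/2}\times L^2$ and prove part
(2) of Theorem \ref{thm:main}. Parts (1) and (3) are completed in Section
\ref{sect:reg}, and part (4) is proved in Section \ref{sect:scat}.

\section{Function spaces and multilinear estimates}\label{sect:est}

\subsection{Notation and dyadic sums}
We write $\LR{f,g}=\int_{\R^4}f\bar g\,dx$ and $n=\re N$. Throughout this
section $I$ is an interval, $t_0\in I$, and $\|\cdot\|_{p,q}$ is the norm of
$L^p_t(I;L^q_x)$. Implicit constants may depend on $\al$ and on the Sobolev
exponents in the inequality, but not on $I$ or $t_0$.

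The letters $\la,\mu,\nu,R$ denote numbers in $\{1,2,4,\dots\}$. We write
$\mu\sim\la$ if $1/4\le\mu/\la\le4$, and $\mu\ll\la$ if $\mu\le\la/8$. Fix a
smooth radial function $0\le\varphi\le1$, equal to $1$ on $\{|\xi|\le1\}$ and
supported in $\{|\xi|<2\}$. Let $P_{\le\la}$ be the Fourier multiplier with
symbol $\varphi(\xi/\la)$. Put $P_1:=P_{\le1}$,
$P_\la:=P_{\le\la}-P_{\le\la/2}$ for $\la\ge2$, and $f_\la:=P_\la f$. A function
\emph{has frequency $\la$} if its spatial Fourier transform is supported in the
support of the symbol of $P_\la$. Define
\[
 \ka=\ka(\la,\mu,\nu):=\begin{cases}
  \min(\la,\mu,\nu)&\text{if the two largest of $\la,\mu,\nu$ are $\sim$},\\
  0&\text{otherwise}.\end{cases}
\]
If $\ka=0$, the product of three functions of frequencies $\la,\mu,\nu$ has
integral zero. If $f,g$ have frequencies $\la,\mu$, then H\"older's inequality,
with Bernstein's inequality at the lowest of the three frequencies, gives
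\begin{equation}\label{Bern}
 \|P_\nu(fg)\|_2\les\ka\|f\|_2\|g\|_4,\qquad
 \|P_\nu(fg)\|_2\les\ka^2\|f\|_2\|g\|_2.
\end{equation}
Let $\ell^2_\s$ be the space of sequences with norm
$(\sum_\la\la^{2\s}|a_\la|^2)^{1/2}$.

\begin{lem}[Dyadic sums]\label{lem:sum}
Let $a,b,c$ be non-negative sequences in the unit balls of
$\ell^2_{\s_1},\ell^2_{\s_2},\ell^2_{\s_3}$, respectively.
\begin{enumerate}
\item If $\s_1+\s_2\ge0$ and $\s_1+\s_2+\s_3\ge0$, not both with equality, then
\[
 \sum_{\mu\le\la\sim\nu}a_\la b_\nu c_\mu\les1.
\]
\item Let $p\in\{1,2\}$. Suppose that $\s_i+\s_j\ge0$ for $i\ne j$ and
$\s_1+\s_2+\s_3\ge p$, and that the last inequality is strict if some
$\s_i+\s_j$ vanishes. Then
\[
 \sum_{\la,\mu,\nu}\ka^p a_\la b_\nu c_\mu\les1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The sum $\sum_{\mu\le\la}c_\mu$ is $O(1)$ if $\s_3>0$, $O(\log2\la)$ if
$\s_3=0$, and $O(\la^{-\s_3})$ if $\s_3<0$. In each case it is
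$O(\la^{\s_1+\s_2})$, and Cauchy--Schwarz gives (1). For (2) we may assume by
symmetry that $\mu$ is the smallest frequency, and apply (1) to $\mu^pc_\mu$.
\end{proof}

For example, \eqref{Bern} and part (2) with $p=2$ and exponents $(l,s,2-s)$ give
the usual product law
\begin{equation}\label{prod}
 \|fg\|_{H^{s-2}}\les\|f\|_{H^l}\|g\|_{H^s}
 \qquad(l\ge0,\ \ 0<s\le l+2,\ \ (s,l)\ne(2,0)).
\end{equation}

\subsection{Function spaces and the Strichartz estimate}
Let $X_\la$ and $Y_\la$ be the spaces of functions on $I\times\R^4$ of frequency
$\la$, with norms
\begin{equation}\label{def XY}
\begin{split}
 \|u\|_{X_\la}&:=\|u\|_{\I,2}+\|u\|_{2,4}+\la^{-1}\|Lu\|_{2,2},\\
 \|N\|_{Y_\la}&:=\|N\|_{\I,2}+\la^{-1}\|MN\|_{2,2}.
\end{split}
\end{equation}
Their elements are locally absolutely continuous in $t$ with values in $L^2$.
The Banach spaces $X^\s$ and $Y^m$ are defined by the norms
\[
 \|u\|_{X^\s}:=\big\|\,\|u_\la\|_{X_\la}\big\|_{\ell^2_\s},\qquad
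 \|N\|_{Y^m}:=\big\|\,\|N_\la\|_{Y_\la}\big\|_{\ell^2_m}.
\]
Writing $C_b:=C\cap L^\I$, we have
$X^\s\subset C_b(I;H^\s)\cap L^2(I;B^\s_{4,2})$ and $Y^m\subset C_b(I;H^m)$. We
also use the weaker norm $\|N\|_*:=\|N\|_{\I,2}+\|MN\|_{L^2_tH^{-1}_x}$, which
satisfies
\[
 \sup_\nu\|N_\nu\|_{Y_\nu}\les\|N\|_*\les\|N\|_{Y^0}.
\]

The endpoint Strichartz estimate of Keel and Tao \cite{KT} on $\R^4$ states that
\begin{equation}\label{Stz}
 \|u\|_{\I,2}+\|u\|_{2,4}\les\|u(t_0)\|_2+\|Lu\|_{2,4/3}.
\end{equation}
If $u$ has frequency $\la$, Bernstein's inequality allows us to add the third
term of the $X_\la$ norm:
\begin{equation}\label{Stz X}
 \|u\|_{X_\la}\les\|u(t_0)\|_2+\|Lu\|_{2,4/3}.
\end{equation}
In particular $\|S(t-t_0)f\|_{X^\s}\les\|f\|_{H^\s}$. Clearly
$\|W_\al(t-t_0)g\|_{Y^m}\les\|g\|_{H^m}$ as well. Denote the Duhamel integrals by
\[
 \cI[F]:=-i\int_{t_0}^tS(t-t')F(t')\,dt',\qquad
 \cJ[G]:=-i\al\int_{t_0}^tW_\al(t-t')DG(t')\,dt'.
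\]

\begin{lem}[Duality]\label{lem:dual}
For $F\in L^2_tL^{4/3}_x$,
\[
 \|P_\la\cI[F]\|_{X_\la}\les\la^{-1}\|P_\la F\|_{2,2}
 +\sup_{J,w}\Big|\int_J\LR{F,w}\,dt\Big|,
\]
where $J\subset I$ is a compact interval and $w$ is in the unit ball of
$X_\la(J)$.
\end{lem}

\begin{proof}
Let $J=[t_0,T]$; times before $t_0$ are treated in the same way. For $g\in L^2$
and $G\in L^2(J;L^{4/3})$, the quantities $\LR{P_\la\cI[F](T),g}$ and
$\int_J\LR{P_\la\cI[F],G}\,dt$ are equal to $-i\int_J\LR{F,w}\,dt$ with
\[
 w(t)=S(t-T)g_\la\quad\text{and}\quad w(t)=\int_t^TS(t-t')G_\la(t')\,dt',
\]
respectively. By \eqref{Stz X}, $\|w\|_{X_\la(J)}$ is $O(\|g\|_2)$ in the first
case and $O(\|G\|_{2,4/3})$ in the second.
\end{proof}

\subsection{The trilinear estimate}
For a compact interval $J\subset I$, put
\[
 \La(N,u,w):=\int_J\int_{\R^4}Nu\bar w\,dx\,dt.
\]

\begin{lem}[Integration by parts]\label{lem:tri}
Let $N\in Y_\nu$, $u\in X_\mu$ and $w\in X_\la$. Then, uniformly in $J$,
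\begin{equation}\label{tri1}
 |\La(N,u,w)|+|\La(\bar N,u,w)|\les
 \frac\ka\nu\,\|N\|_{Y_\nu}\|u\|_{X_\mu}\|w\|_{X_\la}.
\end{equation}
If in addition $MN=0$, $\mu\le\la$ and $\mu\ll\nu$, then the left side is
\begin{equation}\label{tri2}
 \les\|N\|_{\I,2}\|u\|_{X_\mu}
 \Big(\frac{\mu^2}{\la^2}\|w\|_{X_\la}+\frac\mu{\la^2}\|Lw\|_{2,2}\Big).
\end{equation}
\end{lem}

\begin{proof}
Since $\overline{\La(N,u,w)}=\La(\bar N,w,u)$, we may assume that $\mu\le\la$.
We may also assume that $\ka\ne0$. If $\nu\le4\mu$, then $\ka\ge\nu/4$, and
\eqref{tri1} follows from
$|\La(N,u,w)|\le\|N\|_{\I,2}\|u\|_{2,4}\|w\|_{2,4}$.

Otherwise $\ka=\mu\ll\nu\sim\la$, and so $\la\ge2$. Put $\wt w:=\De^{-1}w$. Each
of the three terms in $\|\wt w\|_{X_\la}$ is $O(\la^{-2})$ times the
corresponding term for $w$. Inserting $w=i\p_t\wt w-L\wt w$ and integrating by
parts in $t$, we obtain
\begin{equation}\label{IBP}
\begin{split}
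 \La(N,u,w)={}&-i\big[\LR{Nu,\wt w}\big]_{\p J}+i\La(N,\p_tu,\wt w)
 -\La(N,u,L\wt w)\\
 &+i\La(\p_tN,u,\wt w).
\end{split}
\end{equation}
By Bernstein's inequality and $i\p_tu=\De u+Lu$,
\[
 \|u\|_{\I,\I}+\mu\|u\|_{2,\I}+\|\p_tu\|_{2,4}\les\mu^2\|u\|_{X_\mu}.
\]
The first three terms on the right of \eqref{IBP} are therefore bounded by
\[
 \|N\|_{\I,2}\big(2\|u\|_{\I,\I}\|\wt w\|_{\I,2}+\|\p_tu\|_{2,4}\|\wt w\|_{2,4}
 +\|u\|_{2,\I}\|L\wt w\|_{2,2}\big).
\]
This is dominated by \eqref{tri2}, and hence by the right side of \eqref{tri1}.
In the last term we use $\p_tN=i\al DN-iMN$ to get
\begin{align*}
 |\La(\p_tN,u,\wt w)|
 &\les\nu\|N\|_{\I,2}\|u\|_{2,4}\|\wt w\|_{2,4}
   +\|MN\|_{2,2}\|u\|_{2,\I}\|\wt w\|_{\I,2}\\
 &\les\frac\mu\la\|N\|_{Y_\nu}\|u\|_{X_\mu}\|w\|_{X_\la}.
\end{align*}
The same computation applies to $\bar N$. This proves \eqref{tri1}.

If $MN=0$, the last term of \eqref{IBP} equals $-\al\La(DN,u,\wt w)$, and
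$\|DN\|_{Y_\nu}\les\nu\|N\|_{\I,2}$. By \eqref{tri1} this term is
$\les\mu\la^{-2}\|N\|_{\I,2}\|u\|_{X_\mu}\|w\|_{X_\la}$. The case of $\bar N$ is
again the same, and \eqref{tri2} follows.
\end{proof}

\subsection{Estimates for the quadratic terms}
Put $T_Nu:=\cI[(\re N)u]$. We consider the exponents
\begin{equation}\label{lin range}
 m\ge0,\qquad -m\le\s<m+1,\qquad(\s,m)\ne(0,0).
\end{equation}

\begin{lem}[Schr\"odinger term]\label{lem:S}
Let $\|N\|_*<\I$ and $u\in X^{1/2}$. Put $a_\la:=\|u_\la\|_{X_\la}$ and
$b_\nu:=\|N_\nu\|_{Y_\nu}$. Then, with a constant depending only on $\al$,
\begin{equation}\label{T dyadic}
 \|P_\la T_Nu\|_{X_\la}\les\|N\|_{\I,2}\,a_\la+\sum_\mu K(\la,\mu)a_\mu,
\end{equation}
where
\[
 K(\la,\mu):=\begin{cases}
  (\mu/\la)\sum_{\nu\sim\la}b_\nu&(\mu\ll\la),\\[2pt]
  \sum_{\nu\le16\la}(\nu/\la)b_\nu&(\mu\sim\la),\\[2pt]
  \sum_{\nu\sim\mu}b_\nu&(\mu\gg\la).
 \end{cases}
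\]
The matrix $K$ has operator norm $\les\|N\|_*$ on $\ell^2_{1/2}$. Under
\eqref{lin range}, it has operator norm $\les\|b\|_{\ell^2_m}$ on $\ell^2_\s$.
Consequently,
\begin{equation}\label{T bound}
 \|T_Nu\|_{X^{1/2}}\les\|N\|_*\|u\|_{X^{1/2}},\qquad
 \|T_Nu\|_{X^\s}\les\|N\|_{Y^m}\|u\|_{X^\s}.
\end{equation}
\end{lem}

\begin{proof}
Expand $u=\sum_\mu u_\mu$, which converges in $L^2_tL^4_x$. By Lemma
\ref{lem:dual}, \eqref{Bern} and \eqref{tri1},
\[
 \|P_\la\cI[n_\nu u_\mu]\|_{X_\la}\les\Big(\frac\ka\la+\frac\ka\nu\Big)b_\nu a_\mu.
\]
Summing over $\nu$ gives the terms with $\mu\ll\la$ and $\mu\gg\la$ in
\eqref{T dyadic}. For the rest, let $u':=\sum_{\mu\sim\la}u_\mu$ and
$n':=P_{\le16\la}n$. Then
\[
 P_\la(nu')=P_\la(n'u')=n'u_\la+[P_\la,n']u'.
\]
The first term on the right is at most $\|N\|_{\I,2}a_\la$ in $L^2_tL^{4/3}_x$.
If $k_\la$ is the convolution kernel of $P_\la$, the second term is
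$\int k_\la(h)\big(n'(x-h)-n'(x)\big)u'(x-h)\,dh$. Hence
\[
 \|[P_\la,n']u'\|_{2,4/3}\les\la^{-1}\|\nabla n'\|_{\I,2}\|u'\|_{2,4}
 \les\sum_{\mu\sim\la}K(\la,\mu)a_\mu.
\]
Now \eqref{Stz X} gives \eqref{T dyadic}.

Since $K(\la,\mu)\les\|N\|_*\min(1,\mu/\la)$, the bound on $\ell^2_{1/2}$ follows
from Young's inequality for sequences. On $\ell^2_\s$, the part $\mu\sim\la$ has
norm $\les\sup_\nu b_\nu$. We test the other two parts against
$c\in\ell^2_{-\s}$ and use Lemma \ref{lem:sum} (1). For $\mu\ll\la$ it is applied
to $(c_\la,\nu^{-1}b_\nu,\mu a_\mu)$ with exponents $(-\s,m+1,\s-1)$. For
$\mu\gg\la$ it is applied to $(a_\mu,b_\nu,c_\la)$ with exponents $(\s,m,-\s)$.
Both triples are allowed by \eqref{lin range}.
\end{proof}

\begin{lem}[Wave term]\label{lem:W}
{\rm(1)} If $0\le m\le\min(\s,2\s-1)$ and $(\s,m)\ne(1,1)$, then
\begin{equation}\label{J1}
 \|\cJ[u\bar v]\|_{Y^m}\les\|u\|_{X^\s}\|v\|_{X^\s}.
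\end{equation}
{\rm(2)} Let $1\le s\le l\le\min(2s-1,s+1)$ and $(s,l)\ne(2,3)$. If $r>0$ and
$r\ge l-1$, then
\begin{equation}\label{J2}
 \|\cJ[u\bar v]\|_{C_b(I;H^l)}\les
 \big(\|u\|_{X^s}+\|Lu\|_{L^2_tH^r_x}\big)
 \big(\|v\|_{X^s}+\|Lv\|_{L^2_tH^r_x}\big).
\end{equation}
\end{lem}

\begin{proof}
Put $a_\mu:=\|u_\mu\|_{X_\mu}$ and $a'_\la:=\|v_\la\|_{X_\la}$, and expand
$u\bar v=\sum u_\mu\bar v_\la$, which converges in $L^1_tL^2_x$. For $T\in I$ and
$\|g\|_2=1$,
\[
 |\LR{P_\nu\cJ[u_\mu\bar v_\la](T),g}|=\al|\La(\bar Z,u_\mu,v_\la)|,\qquad
 Z(t):=W_\al(t-T)Dg_\nu,
\]
where $J$ has endpoints $t_0$ and $T$. Here $MZ=0$ and $\|Z\|_{Y_\nu}\les\nu$.
Using \eqref{tri1} for the first term in the $Y_\nu$ norm and \eqref{Bern} for
the second, we obtain
\begin{equation}\label{J dyadic}
 \|P_\nu\cJ[u_\mu\bar v_\la]\|_{Y_\nu}\les\ka\,a_\mu a'_\la.
\end{equation}
Thus \eqref{J1} follows by duality from Lemma \ref{lem:sum} (2), with $p=1$ and
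exponents $(\s,\s,-m)$.

For \eqref{J2}, it suffices by symmetry to treat $\mu\le\la$. We use
\eqref{tri2} if $\mu\ll\nu$, and \eqref{J dyadic} otherwise. This gives
\[
 \|P_\nu\cJ[u_\mu\bar v_\la]\|_{\I,2}\les\nu^{-1}\ka^2a_\mu a'_\la
 +\mathbf 1_{\{\mu\le\la\sim\nu\}}\,\la^{-1}\|Lv_\la\|_{2,2}\,\mu a_\mu.
\]
Test this against a sequence in $\ell^2_{-l}$. The first term is summed by Lemma
\ref{lem:sum} (2) with $p=2$ and exponents $(s,s,1-l)$. The second is summed by
Lemma \ref{lem:sum} (1) with exponents $(r+1,-l,s-1)$. Two equalities there would
force $s=1$, hence $l=1$ and $r=0$, which is excluded. So the sequence
$\|P_\nu\cJ[u\bar v]\|_{\I,2}$ satisfies the required bound in $\ell^2_l$. As each
$P_\nu\cJ[u\bar v]$ is continuous in $t$, this proves \eqref{J2}.
\end{proof}

\section{Small data well-posedness for $(s,l)=(1/2,0)$}\label{sect:low}

The integral form of \eqref{eq:Zak1} is
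\begin{equation}\label{Duh}
 u=S(t-t_0)u(t_0)+T_Nu,\qquad N=W_\al(t-t_0)N(t_0)+\cJ[|u|^2].
\end{equation}
By \eqref{T bound} and \eqref{J1}, the quadratic terms come from bounded real
bilinear maps on $X^{1/2}\times Y^0$. Take $I=\R$ and $t_0=0$. If $\e_0$ is small
and $\|(u_0,N_0)\|_{H^{1/2}\times L^2}<\e_0$, the contraction mapping principle
gives a global solution with
\begin{equation}\label{small sol}
 \|u\|_{X^{1/2}}+\|N\|_{Y^0}\les\e_0.
\end{equation}
It is a Lipschitz function of the data in these norms. On any interval, H\"older's
and Sobolev's inequalities give
\[
 \|u\|_{4,4}^2\le\|u\|_{\I,8/3}\|u\|_{2,8}
 \les\|u\|_{L^\I_tH^{1/2}_x}\|u\|_{L^2_tB^{1/2}_{4,2}}.
\]
This proves the space-time integrability in Theorem \ref{thm:main} (1). It also
shows that the second condition in (2) implies the first.

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
The set of times at which the two solutions agree is closed in $I$ and contains
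$0$. Let $t_0$ belong to it, and let $J$ be a short compact interval which is a
neighbourhood of $t_0$ in $I$. By \eqref{small sol} and the continuity of $N'$,
we have on $J$
\[
 \|N'\|_*\les\|N'\|_{\I,2}+\|u'\|_{4,4}^2\les\e_0.
\]
So $T_{N'}$ has norm at most $1/2$ on $X^{1/2}(J)$ by \eqref{T bound}, and on
$L^2(J;L^4)$ by \eqref{Stz}. Since $u'\in L^2(J;L^4)$, the first equation in
\eqref{Duh} shows that $u'=\sum_{k\ge0}T_{N'}^k[S(t-t_0)u(t_0)]$. Hence
$\|u'\|_{X^{1/2}(J)}\les\e_0$, and then $\|N'\|_{Y^0(J)}\les\e_0$ by \eqref{J1}.
Both solutions thus lie in a ball on which \eqref{Duh} is a contraction, and they
agree on $J$. The set is therefore also open, and equals $I$.
\end{proof}

\section{Persistence of regularity}\label{sect:reg}

From now on $I=\R$.

\subsection{The Schr\"odinger equation with a wave potential}
For $m\ge0$ let
\[
 \cB^m:=\{N\in Y^m:\|N\|_{Y^0}\le\e_1\},
\]
where $\e_1=\e_1(\al)>0$ is small. By \eqref{T bound}, for $N\in\cB^0$ and
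$f\in H^{1/2}$ the problem $Lu=nu$, $u(t_0)=f$ has a unique solution in
$X^{1/2}$, namely
\begin{equation}\label{Neumann}
 U_N(\cdot,t_0)f:=\sum_{k\ge0}T_N^k[S(\cdot-t_0)f].
\end{equation}
The point of the next proposition is that $\e_1$ does not depend on $(\s,m)$.

\begin{prop}\label{prop:lin}
Let $(\s,m)$ satisfy \eqref{lin range}. Each point of $\cB^m$ has a neighbourhood
in $\cB^m$ such that, for $N,N'$ in it, $f\in H^\s\cap H^{1/2}$ and $t_0\in\R$,
\begin{align*}
 \|U_N(\cdot,t_0)f\|_{X^\s}&\les\|f\|_{H^\s},\\
 \|(U_N-U_{N'})(\cdot,t_0)f\|_{X^\s}&\les\|N-N'\|_{Y^m}\|f\|_{H^\s}.
\end{align*}
The constants depend on the neighbourhood, but not on $t_0$.
\end{prop}

\begin{proof}
Fix $N\in\cB^m$. For large $R$ we give $X^\s$ the equivalent norm
\[
 \|u\|_\om:=\big\|\om(\la)\|u_\la\|_{X_\la}\big\|_{\ell^2},\qquad
 \om(\la):=\la^{1/2}\max(1,\la/R)^{\s-1/2},
\]
and denote the corresponding sequence space by $\ell^2_\om$. Split the matrix in
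Lemma \ref{lem:S} as $K=K'+K''$, where $K'$ is its restriction to
$\la,\mu\le R$. In that range $\om(\la)=\la^{1/2}$, so the norm of $K'$ on
$\ell^2_\om$ is $\les\e_1$, with a constant depending only on $\al$.

The quotient $\max(1,\la/R)/\max(1,\mu/R)$ lies between $1$ and $\la/\mu$.
Therefore
\[
 \om(\la)/\om(\mu)\le(\la/\mu)^{1/2}+(\la/\mu)^\s.
\]
As $K''\ge0$, its norm on $\ell^2_\om$ is at most the sum of its norms on
$\ell^2_{1/2}$ and $\ell^2_\s$. Both tend to $0$ as $R\to\I$. Indeed, the entries
with $\mu\not\sim\la$ involve only $b_\nu$ with $\nu>R/4$, and this tail tends to
$0$ in $\ell^2_m$. The entries with $\mu\sim\la$ tend to $0$ as $\la\to\I$,
because $b_\nu\to0$.

By \eqref{T dyadic}, we conclude that
$\|T_Nu\|_\om\le(C(\al)\e_1+o(1))\|u\|_\om$ as $R\to\I$. Choose $\e_1$ so that
$C(\al)\e_1\le1/4$, and then $R$ so that the factor is at most $1/2$. By
\eqref{T bound}, it is at most $3/4$ on a neighbourhood of $N$ in $Y^m$. The first
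estimate now follows from \eqref{Neumann}. The second follows from
\eqref{T bound} and
\[
 (U_N-U_{N'})(\cdot,t_0)f=\sum_{k\ge0}T_N^kT_{N-N'}U_{N'}(\cdot,t_0)f.\qedhere
\]
\end{proof}

We now fix $\e_0=\e_0(\al)$ so small that Section \ref{sect:low} applies and
\eqref{small sol} implies $N\in\cB^0$. Then $u=U_N(\cdot,0)u_0$.

\subsection{Regularity upgrade for $l<s<l+1$}
Let $(s,l)$ be any pair in \eqref{range}. We say that $u$ (or $N$, or $Lu$) is
\emph{controlled} in a normed space if it belongs to that space and is a locally
Lipschitz function of $(u_0,N_0)\in\cD$ there. By Section \ref{sect:low}, $N$ is
controlled in $Y^0$. Proposition \ref{prop:lin} and \eqref{J1} give two rules.
\begin{itemize}
\item[(A)] If $N$ is controlled in $Y^m$ with $m\ge0$, then $u$ is controlled in
$X^\s$ for $1/2\le\s\le s$, $\s<m+1$.
\item[(B)] If $u$ is controlled in $X^\s$, then $N$ is controlled in $Y^m$ for
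$0\le m\le\min(l,\s,2\s-1)$, $(\s,m)\ne(1,1)$.
\end{itemize}

\begin{prop}\label{prop:boot}
The function $N$ is controlled in $Y^m$ for $0\le m\le l$, $m<s$. The function
$u$ is controlled in $X^\s$ for $1/2\le\s\le s$, $\s<l+1$.
\end{prop}

\begin{proof}
We prove the first claim by increasing $m$ in steps of at most $1/2$. Suppose that
it holds for $m':=\max(0,m-1/2)$. By (A), $u$ is controlled in $X^\s$ with
$\s:=\min(s,m'+3/4)$. We have $m<\s$. We also have $m\le2\s-1$, since
$m\le l\le2s-1$ and $m\le2m'+1/2$. So (B) applies. The second claim follows from
(A), with $m=l$ if $l<s$, and $m=s-1/2$ otherwise.
\end{proof}

This proves parts (1) and (3) of Theorem \ref{thm:main} for $l<s<l+1$. It remains
to control $N$ in $C_b(\R;H^l)$ when $l\ge s$, and $u$ in $C_b(\R;H^s)$ when
$s\ge l+1$.

\subsection{Regularity upgrade for $N$ when $l\ge s$}
In this case $s\ge1$, because $l\le2s-1$. By Proposition \ref{prop:boot}, $u$ is
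controlled in $X^s$. Let
\[
 (m,r):=(s,s)\quad\text{if }s>1,\qquad (m,r):=(3/4,1/2)\quad\text{if }s=l=1.
\]
By (B), $N$ is controlled in $Y^m$. Next, \eqref{Bern} and Lemma \ref{lem:sum} (2)
with $p=1$ and exponents $(m,s,-r)$ give
\[
 \|nu\|_{L^2_tH^r_x}\les\|N\|_{Y^m}\|u\|_{X^s}.
\]
So $Lu=nu$ is controlled in $L^2_tH^r_x$. Since $r>0$ and $r\ge l-1$, it follows
from \eqref{J2} that $N=W_\al(t)N_0+\cJ[|u|^2]$ is controlled in $C_b(\R;H^l)$.

\subsection{Regularity upgrade for $u$ when $s\ge l+1$}
Let $\cR^l$ be the set of $N\in\cB^l$ for which $MN$ is real valued. For such $N$,
the real part of $\p_tN=i\al DN-iMN$ reads
\begin{equation}\label{ndot}
 \p_tn=-\al D\im N.
\end{equation}
The wave component of our solution is controlled in $Y^l$ by Proposition
\ref{prop:boot}, and it lies in $\cR^l$ because $MN=\al D|u|^2$. The following
linear statement therefore completes the proof of Theorem \ref{thm:main} (1) and
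(3).

\begin{prop}\label{prop:top}
Let $l\ge0$, $l+1\le s\le l+2$ and $(s,l)\ne(2,0)$. Each point of $\cR^l$ has a
neighbourhood in $\cR^l$ such that, for $N,N'$ in it and $f\in H^s$,
\begin{align*}
 \|U_N(\cdot,0)f\|_{C_b(\R;H^s)}&\les\|f\|_{H^s},\\
 \|(U_N-U_{N'})(\cdot,0)f\|_{C_b(\R;H^s)}&\les\|N-N'\|_{Y^l}\|f\|_{H^s}.
\end{align*}
\end{prop}

\begin{proof}
First let $s>1$. By the assumptions we can choose $\s$ with
\[
 \max(1/2,\,s-2,\,s-l-1)<\s<l+1.
\]
The pairs $(\s,l)$ and $(2-s,l)$ both satisfy \eqref{lin range}. We work in a
relatively open neighbourhood on which Proposition \ref{prop:lin} holds for both.

The operators $P_{\le R}$ map $\cR^l$ into itself and converge strongly to the
identity in $Y^l$. Also $U_N(\cdot,0)f\in X^\s$ depends continuously on $(N,f)$.
Hence it suffices to prove the two estimates when $N,N',f$ have bounded spatial
Fourier support. They then show that the approximations of a general solution form
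a Cauchy sequence in $C_b(\R;H^s)$.

Let $T\in\R$, let $g$ be a Schwartz function, and put
\[
 u:=U_N(\cdot,0)f,\qquad w:=U_N(\cdot,T)g,\qquad H(t):=\De+n(t).
\]
Now $N\in\cB^m$ for all $m$. By Proposition \ref{prop:lin}, \eqref{ndot} and the
equation, $n$, $u$ and $w$ belong to $C^1(\R;H^k)$ for every $k$. The operator
$H(t)$ is symmetric, $i\p_tu=Hu$ and $i\p_tw=Hw$. This proves \eqref{energy}.
Integrating it and using \eqref{ndot}, we obtain
\begin{equation}\label{identity}
 \LR{H(T)u(T),g}=\LR{H(0)f,w(0)}-\al\int_0^T\LR{(D\im N)u,w}\,dt.
\end{equation}
By \eqref{prod}, the first term on the right is
$\les(1+\|N\|_{Y^l})\|f\|_{H^s}\|w\|_{X^{2-s}}$. By \eqref{tri1}, the integral is
\[
 \les\sum_{\la,\mu,\nu}\ka\,\|N_\nu\|_{Y_\nu}\|u_\mu\|_{X_\mu}\|w_\la\|_{X_\la}
 \les\|N\|_{Y^l}\|u\|_{X^\s}\|w\|_{X^{2-s}}.
\]
Here we used Lemma \ref{lem:sum} (2) with $p=1$ and exponents $(l,\s,2-s)$. Their
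sum exceeds $1$ and their pairwise sums are non-negative, by the choice of $\s$.

By Proposition \ref{prop:lin}, $\|u\|_{X^\s}\les\|f\|_{H^s}$ and
$\|w\|_{X^{2-s}}\les\|g\|_{H^{2-s}}$, and both functions are Lipschitz in $N$ in
these norms. The right side of \eqref{identity} is a sum of bounded multilinear
forms, so the same bounds apply to differences. Let primes denote the objects
associated with $N'$. Taking the supremum over $\|g\|_{H^{2-s}}\le1$ gives,
uniformly in $T$,
\begin{equation}\label{Hu}
\begin{split}
 \|H(T)u(T)\|_{H^{s-2}}&\les\|f\|_{H^s},\\
 \|H(T)u(T)-H'(T)u'(T)\|_{H^{s-2}}&\les\|N-N'\|_{Y^l}\|f\|_{H^s}.
\end{split}
\end{equation}

After shrinking the neighbourhood, we also have the elliptic estimate
\begin{equation}\label{ell}
 \|h\|_{H^s}\les\|H(T)h\|_{H^{s-2}}+\|h\|_2\qquad(h\in H^s,\ T\in\R).
\end{equation}
To see this, let $\delta>0$. Choose $R$ and the neighbourhood so that
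$\|N-P_{\le R}N\|_{Y^l}\le\delta$ on it. Each derivative of $P_{\le R}n$ is
uniformly bounded. So \eqref{prod} and interpolation give
\[
 \|n(T)h\|_{H^{s-2}}\les\delta\|h\|_{H^s}+C_R\|h\|_{H^{s-1}}
 \les\delta\|h\|_{H^s}+C_{R,\delta}\|h\|_2.
\]
For small $\delta$, \eqref{ell} follows from the same estimate for $\De$.

Applying \eqref{ell} to $h=u(T)$ proves the first claim. For the second, apply it
to $h=u(T)-u'(T)$, and use \eqref{Hu}, \eqref{prod} and
\[
 H(u-u')=(Hu-H'u')-(n-n')u'.
\]
In both cases $\|h\|_2$ is bounded by Proposition \ref{prop:lin}.

It remains to treat $(s,l)=(1,0)$. For $l=0$, the required bounds for the linear
operators $U_N(t,0)$ and $(U_N-U_{N'})(t,0)$ hold uniformly in $t$ on $H^{1/2}$ by
Proposition \ref{prop:lin}, and on $H^{3/2}$ by the case just proved. They hold on
$H^1$ by interpolation. Continuity in $t$ follows from the density of $H^{3/2}$ in
$H^1$.
\end{proof}

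\section{Scattering}\label{sect:scat}

\begin{proof}[Proof of Theorem \ref{thm:main} (4)]
We must show that
\[
 V(t):=(S(-t)u(t),W_\al(-t)N(t))
\]
converges in $H^s\times H^l$ as $t\to\pm\I$. For $t<t'$, \eqref{Duh}, \eqref{Stz}
and H\"older's inequality give
\[
 \|V(t')-V(t)\|_{L^2\times H^{-1}}\les
 \|N\|_{\I,2}\|u\|_{L^2((t,t');L^4)}+\|u\|_{L^2((t,t');L^4)}^2.
\]
Since $u\in L^2(\R;L^4)$, the limits exist in $L^2\times H^{-1}$.

If the data have bounded Fourier support, Proposition \ref{prop:boot} with the
exponents $(k+1/2,k)$ shows that $V$ is bounded in $H^k\times H^k$ for every $k$.
By interpolation, the limits then exist in $H^s\times H^l$. Such data are dense in
$\cD$. By part (3) of the theorem, $V$ is in general a limit in
$L^\I(\R;H^s\times H^l)$ of functions which converge as $t\to\pm\I$. Hence $V$
converges as well.
\end{proof}

\end{document}
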